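\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}

\title[The generalized Terao Conjecture for cubic arrangements]
{A sharp range for the generalized Terao Conjecture for line arrangements
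dual to points on a cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Terao Conjecture predicts that the minimal degree $r$ of a
Jacobian relation of an arrangement of $d$ lines is a lattice invariant
whenever $r<(d-2)/2$. It is true for $d\le20$ and false for $d=21$. We consider
the arrangements whose dual points lie on a possibly reducible cubic curve, the
class from which the known counterexamples arise. In this class we prove the
conjecture for all $d$ and all $r\le4d/9$, apart from exactly one exceptional
arrangement in each degree $d=9h+3$, $h\ge2$. The constant $4/9$ is optimal. In
particular, the conjecture holds in this class for $22\le d\le28$ and for
$d=32,34,36$, which are ten of the fourteen degrees that are still open. The
proofs do not use a computer.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

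Let $\A$ be an arrangement of $d$ lines in the complex projective plane, with
intersection lattice $\LL(\A)$, and put $S=\C[x,y,z]$. Let $D(\A)$ be the module
of derivations of $S$ tangent to all lines of $\A$, graded by the degree of the
coefficients, and let $E$ be the Euler derivation. The minimal degree of a
Jacobian relation of $\A$ is
\[
r=r(\A)=\min\{e\ :\ D(\A)_e\not\subset SE\}.
\]
We write $m_p$ for the number of lines through a singular point $p$ of $\A$,
$m=m(\A)$ for the largest $m_p$, and $\tau(\A)=\sum_p(m_p-1)^2$. The largest
dimension $\nu(\A)$ of a graded piece of the Jacobian module is given by
\begin{equation}\label{eq:nu}
\nu(\A)=(d-1)^2-\tau(\A)-\kappa(d-1-\kappa),
\qquad
\kappa=\min\Bigl\{r,\Bigl\lfloor\frac{d-1}2\Bigr\rfloor\Bigr\},
\end{equation}
see \cite[(1.2)]{DP}. Here $(\kappa,d-1-\kappa)$ is the generic splitting type
of the logarithmic bundle, and $\nu(\A)$ vanishes exactly for the free
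arrangements. Dimca and Pokora \cite{DP} studied the following strengthening of
Terao's Conjecture, which amounts to a positive answer to
\cite[Question 7.12]{CHMN}.

\begin{conjecture}\label{C1}
The number $\nu(\A)$ is determined by $\LL(\A)$.
\end{conjecture}

As in \cite{DP}, a \emph{counterexample} is a pair $\A,\A'$ such that
\begin{equation}\label{eq:C2}
\LL(\A)\cong\LL(\A'),\qquad d\ge2r(\A)+3,\qquad r(\A)<r(\A'),
\end{equation}
and the letters $d,r,m$ then refer to $\A$.

The main theorem of \cite{DP} says that there is no counterexample with
$d\le12$, and none with $d=13$ and $m\ne5$. In a series of computer-assisted
papers, Anghel and Stan \cite{AS16,AS18,AS20} extended this to $d\le20$, and to
$r\le8$ with $d$ arbitrary. On the other hand, Anghel, Anghel and Stan
\cite[Theorem 1.2]{AAS} constructed, for all $n,h\ge2$, counterexamples with
\begin{equation}\label{eq:AAS}
d=h(4n+1)+3,\qquad r=2hn+1,\qquad m=h(2n-1)+2 .
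\end{equation}
By adding or deleting lines they obtained counterexamples in every degree
$d\ge21$ except
\begin{equation}\label{eq:open}
22,\dots,28,\qquad 32,\dots,36,\qquad 44,\qquad 52,
\end{equation}
and they left these fourteen degrees open.

We call an arrangement \emph{cubic} if its dual points lie on a plane cubic
curve, which may be reducible, and we call a counterexample cubic if one of its
two members is. Every arrangement contained in three pencils is cubic. This
includes the triangular arrangements of Marchesi and Vall\`es \cite{MV} and the
pairs \eqref{eq:AAS}. Each counterexample in \cite{AAS} is cubic, or is
obtained from a cubic one by adding general lines. The aim of this paper is to
find how much of Conjecture \ref{C1} survives in this class.

\subsection*{Results of the paper}

We first prove two inequalities, valid in every degree.

\begin{theorem}\label{thmA}
Every cubic counterexample satisfies
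\[
4d\ \le\ 9r+3\qquad\text{and}\qquad d\ \le\ 3r-m+2 .
\]
In particular $r\ge m+1$ and $d\ge2m+5$.
\end{theorem}

All of these bounds are attained by the pairs \eqref{eq:AAS}: the first for
$n=2$, the second for all $n$ and $h$, and the last two for $h=2$. For
comparison, the bounds of \cite[Theorem 1.2]{DP} for arbitrary counterexamples
are $r\ge m$ and $d\ge2m+3$.

Our main result classifies the counterexamples on and near the boundary
$4d=9r+3$. For $h\ge2$, consider the arrangement of $9h+3$ lines
\[
\M_h\colon\quad
xyz\cdot\frac{x^{4h}-y^{4h}}{x^h-y^h}\cdot\frac{y^{4h}-z^{4h}}{y^h-z^h}
\cdot\frac{z^{4h}-x^{4h}}{z^h-x^h}=0 .
\]
In suitable coordinates it is the first member of the pair \eqref{eq:AAS} with
$n=2$.

\begin{theorem}\label{thmB}
Let $\A,\A'$ be a cubic counterexample with $r\le4d/9$. Then $d=9h+3$ and
$r=4h+1$ for some $h\ge2$, and $\A$ is projectively equivalent to $\M_h$.
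\end{theorem}

The hypothesis $r\le4d/9$ is automatic for odd $d\le27$ and for even $d\le36$.
This decides the conjecture for cubic arrangements in all degrees but four.

\begin{corollary}\label{corC}
Let $d\notin\{33,35,44,52\}$. Conjecture \ref{C1} holds for the lattices of all
cubic arrangements of $d$ lines if and only if
\[
d\le20,\qquad 22\le d\le28,\qquad\text{or}\qquad d\in\{32,34,36\}.
\]
For $d=21$ and for $d=30$ it fails for exactly one such lattice.
\end{corollary}

The cases $d\le20$ of the corollary are contained in \cite{AS20}, and the
negative cases come from \cite{AAS}. The ten degrees from the list
\eqref{eq:open} and the uniqueness statement are new.

Theorem \ref{thmA} also gives the largest possible size of the failure, and a
restriction on counterexamples that are not cubic.

\begin{corollary}\label{corD}
Let $\A,\A'$ be a counterexample.
\begin{enumerate}[label=\textnormal{(\roman*)}]
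\item If it is cubic, then $\nu(\A)-\nu(\A')\le(d-3)^2/324$. Equality occurs for
every $d\ge21$ with $d\equiv3\pmod{18}$.
\item In general, a cubic curve contains at most $(9r+3)/4$ of the points dual
to $\A$, and at most $(9r+3)/4$ of the points dual to $\A'$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rk:open}
We do not settle the degrees $33$, $35$, $44$ and $52$ for cubic arrangements,
see Remark \ref{rk:four}. For arbitrary arrangements, all the degrees in
\eqref{eq:open} remain open.
\end{remark}

The proofs have three steps. In Section \ref{sec:first} we reduce to three
pencils, described by finite sets $A,B,C\subset\C^*$ and by one polynomial
relation. In Section \ref{sec:kneser} we treat the case in which the product
set $BC$ is small, by applying the linear Kneser theorem of Hou, Leung and Xiang
\cite{HLX} to both members of the pair at once. In Section \ref{sec:local} we
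expand the relation at the centre of one pencil. This shows that either a
product set is small, or the relation has a very special form. The results are
assembled in Section \ref{sec:proofs}.

\subsection*{Conventions}

For a pair as in \eqref{eq:C2} an isomorphism of the lattices is fixed, and a
prime marks the object of $\A'$ that corresponds to a given object of $\A$. For
subsets $X,Y$ of a multiplicative group, $XY$ is the set of products and
$X^{-1}$ is the set of inverses. The group of $n$-th roots of unity is $\mu_n$.

\section{Preliminaries}
\label{sec:prelim}

By \cite[Propositions 3.1 and 3.2]{DP} and \eqref{eq:nu}, every counterexample
satisfies
\begin{equation}\label{eq:basic}
4\le m\le r,\qquad r\ge5,\qquad \nu(\A)>\nu(\A')\ge0 .
\end{equation}
If $\B$ is obtained from $\A$ by deleting $j$ lines, then
\begin{equation}\label{eq:mono}
r(\B)\ \le\ r(\A)\ \le\ r(\B)+j ,
\end{equation}
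because $D(\A)\subset D(\B)$, and the product of the $j$ linear forms multiplies
$D(\B)$ into $D(\A)$.

The next criterion is known, see for instance \cite[Section 2.1]{AS18}.

\begin{lemma}\label{lem:tangent}
Let $\theta\in D(\B)_e$, and let $L\notin\B$ be a line such that
$\sum(m_p-1)>e$, where the sum runs over the singular points $p$ of $\B$ on $L$.
Then $\theta$ is tangent to $L$.
\end{lemma}

\begin{proof}
Take coordinates with $L=\{y=0\}$ and $p=(0:0:1)$. The equations of the $m_p$
lines through $p$ divide $x\theta(y)-y\theta(x)$, so $\theta(y)|_L$ vanishes at
$p$ to order at least $m_p-1$. This holds at every $p$, and a binary form of
degree $e$ with more than $e$ zeros is zero.
\end{proof}

\subsection{Three pencils}
Let $A,B,C\subset\C^*$ be non-empty sets with $a,b,c$ elements. Put
\[
F_A=\prod_{\xi\in A}(y-\xi z),\qquad
F_B=\prod_{\eta\in B}(z-\eta x),\qquad
F_C=\prod_{\zeta\in C}(x-\zeta y),
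\]
and let $\A(A,B,C)$ be the arrangement $xyzF_AF_BF_C=0$. The lines with
parameters $\xi,\eta,\zeta$ are concurrent if and only if $\xi\eta\zeta=1$, and
the set of these triples determines the lattice. Rescaling the coordinates
multiplies $A,B,C$ by three arbitrary numbers with product $1$. Permuting the
coordinates permutes the three sets, up to inversion.

We recall the description of the derivations from \cite{MV} and
\cite[Section 2]{AAS}. A derivation tangent to $xyz=0$ has the form
$\theta=xp_1\partial_x+yp_2\partial_y+zp_3\partial_z$. It is tangent to the
other lines if and only if $F_A\mid p_2-p_3$, $F_B\mid p_3-p_1$ and
$F_C\mid p_1-p_2$. Thus the derivations of degree $k+1$, modulo multiples of
$E$, correspond to the relations
\begin{equation}\label{eq:rel}
F_Au+F_Bv+F_Cw=0
\end{equation}
of degree $k$. The ideal $(F_B,F_C)$ is the ideal of the $bc$ points
$(\zeta:1:\eta\zeta)$, so it contains $F_{\hat A}$ for
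$\hat A=A\cup(BC)^{-1}$. Therefore
\begin{equation}\label{eq:upper}
r\bigl(\A(A,B,C)\bigr)\ \le\ \bigl|A\cup(BC)^{-1}\bigr|+1 .
\end{equation}

\subsection{Two addition theorems}
Kneser's theorem, see \cite[Theorem 5.5]{TV}, states that
\begin{equation}\label{eq:kneser}
|XY|\ \ge\ |XH|+|YH|-|H|
\end{equation}
for finite non-empty subsets $X,Y$ of an abelian group, where $H$ is the
stabilizer of $XY$. We also need its linear analogue, which we state in
characteristic zero.

\begin{theorem}[Hou, Leung and Xiang \cite{HLX}]\label{thm:HLX}
Let $K\subset L$ be fields of characteristic zero, and let $V_1,V_2\subset L$
be nonzero $K$-subspaces of finite dimension. Let $V$ be the span of the
products $v_1v_2$ with $v_i\in V_i$, and let $\HH$ be the field
$\{\lambda\in L:\lambda V\subset V\}$. Then
\[
\dim_KV\ \ge\ \dim_KV_1+\dim_KV_2-\dim_K\HH .
\]
\end{theorem}

\section{First restrictions on a cubic counterexample}
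\label{sec:first}

A derivation $\theta\in D(\A)_r\setminus SE$ gives a nonzero section of
$T_{\PP^2}(r-1)$. We call a counterexample \emph{primitive} if this section has
finitely many zeros for some such $\theta$. Its restriction to a line $L\in\A$
is then a nonzero section of $T_L(r-1)=\mathcal O_L(r+1)$, which vanishes at the
singular points of $\A$ on $L$. Hence, in a primitive counterexample,
\begin{equation}\label{eq:rL}
\text{every line of $\A$, and of $\A'$, contains at most $r+1$ singular points.}
\end{equation}
The following reduction is a variant of the deletion lemma
\cite[Lemma 3.4]{DP}, compare also \cite[Section 2.1]{AS20}.

\begin{lemma}\label{lem:core}
Every counterexample $\A,\A'$ contains a primitive counterexample $\B,\B'$ with
$|\B|=d-j$ and $r(\B)=r-j$, for some $j\ge0$.
\end{lemma}

\begin{proof}
Write the section given by $\theta$ as $q\theta_0$, where $q$ is a form of degree
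$e$ and $\theta_0$ has finitely many zeros. Let $\B$ consist of the lines of
$\A$ to which $\theta_0$ is tangent. The equations of the other $j$ lines divide
$q$, so $j\le e$. By \eqref{eq:mono} we have $r\le r(\B)+j\le r-e+j$. Thus $e=j$
and $r(\B)=r-j$. Finally $r(\B')\ge r(\A')-j>r(\B)$ and $d-j\ge2r(\B)+3$.
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $\A,\A'$ be a primitive cubic counterexample. After adding at most three
lines to each member, one obtains a primitive counterexample with the same $r$
which, in suitable coordinates, has the form $\A(A,B,C),\A(A',B',C')$.
\end{lemma}

\begin{proof}
Since $m\ge4$, the cubic contains a line, and at most $m\le r$ dual points lie
on this line. Suppose that the residual conic is smooth and contains $n$ dual
points. No three of the corresponding lines are concurrent, so $n\le r+2$ by
\eqref{eq:rL}. This gives $d\le2r+2$, which is false.

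Hence the cubic is a union of lines, and in one member of the pair there are
points $P_1,P_2,P_3$ such that every line passes through one of them. As
$d\ge2m+3$, each $P_i$ lies on at least three lines that miss the other two
points. So the $P_i$ are distinct singular points, and the other member has
three corresponding points with the same properties. Let $\A_i$ be the set of
lines that pass through $P_i$ and miss the other two points, and let $a,b,c$ be
the sizes of $\A_1,\A_2,\A_3$. Let $t(L)$ be the number of concurrent triples in
$\A_1\times\A_2\times\A_3$ that contain the line $L$. A line $L_1\in\A_1$
contains $P_1$ and at least $b+c-t(L_1)$ further singular points. By
\eqref{eq:rL} and symmetry,
\begin{equation}\label{eq:t}
t(L_1)\ge b+c-r,\qquad t(L_2)\ge a+c-r,\qquad t(L_3)\ge a+b-r
\qquad(L_i\in\A_i).
\end{equation}

Suppose that the $P_i$ are collinear in one of the two members. Then
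$a+b+c\ge d-1\ge2r+2$, so $t(L_1)+t(L_2)\ge c+2$ for all $L_1$ and $L_2$. In
suitable affine coordinates, the three families consist of lines $x=\xi$,
$y=\eta$ and $x-y=\zeta$. Order $\C=\R^2$ lexicographically, and let $L_1$ and
$L_2$ be the lines with the largest parameters $\xi_0$ and $\eta_0$. The triples
containing $L_1$ have $\zeta\ge\xi_0-\eta_0$, and those containing $L_2$ have
$\zeta\le\xi_0-\eta_0$. Thus $t(L_1)+t(L_2)\le c+1$, a contradiction.

So the $P_i$ are the vertices of a triangle in both members. If the side
$P_1P_2$ is not in $\A$, then $\theta$ is nevertheless tangent to it by
Lemma \ref{lem:tangent}, because $m_{P_1}+m_{P_2}\ge d-m_{P_3}\ge r+3$. The same
holds for the other sides. Adding the missing sides to both members therefore
preserves $r$ and $\theta$, and it does not lower $r(\A')$. The new lattices are
isomorphic, since they are determined by the concurrent triples.
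\end{proof}

We call a primitive counterexample $\A(A,B,C),\A(A',B',C')$ as in the lemma
\emph{triangular}. It comes with bijections $A\to A'$, $B\to B'$, $C\to C'$ such
that $\xi\eta\zeta=1$ if and only if $\xi'\eta'\zeta'=1$. We put
\[
k=r-1,\qquad g=d-1-2r\ge2,\qquad
\alpha=k-a,\quad\beta=k-b,\quad\gamma=k-c .
\]
From $d=a+b+c+3$ we get
\begin{equation}\label{eq:num}
k=\alpha+\beta+\gamma+g,\qquad c=\alpha+\beta+g,\qquad b+c=k+\alpha+g .
\end{equation}
The derivation $\theta$ gives a relation \eqref{eq:rel} in which $u,v,w$ have
degrees $\alpha,\beta,\gamma$. A common factor of two of its terms would give a
curve of zeros of $\theta$ in $\PP^2$. Hence the three terms are nonzero and
pairwise coprime.

By \eqref{eq:t} and \eqref{eq:num} we have $t(L_1)\ge\alpha+g-1>0$, and
similarly for the other pencils. So every element of $A$, $B$ or $C$ belongs to
a triple with product $1$. In particular $A\subset(BC)^{-1}$ and
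$A'\subset(B'C')^{-1}$, and \eqref{eq:upper} gives
\begin{equation}\label{eq:prod}
|AB|,\ |BC|,\ |CA|\ \ge\ k,\qquad\qquad |A'B'|,\ |B'C'|,\ |C'A'|\ >\ k .
\end{equation}

Let $Z$ be the set of points where $F_B=F_C=0$ and $F_A\ne0$. By \eqref{eq:rel},
the form $u$ vanishes on $Z$.

\begin{lemma}\label{lem:Z}
In a triangular counterexample, $|Z|>\alpha(\alpha+g)$.
\end{lemma}

\begin{proof}
There are $l=a+2=r+1-\alpha$ lines of $\A$ through $(1:0:0)$. The singular
points outside these lines are the points of $Z$, and they are double points.
Hence $\sum_p(m_p-1)=(l-1)+l(d-l)+|Z|$. Since $\tau(\A)=d(d-1)-\sum_p(m_p-1)$,
formula \eqref{eq:nu} becomes
\[
\nu(\A)=(r-\alpha)(r+g+\alpha)+|Z|-r(r+g)=|Z|-\alpha(\alpha+g).
\]
This number is positive by \eqref{eq:basic}.
\end{proof}

\section{Small product sets}
\label{sec:kneser}

Let $\pi\colon\C^*\times\C^*\to\C^*$ be the first projection. The \emph{fibres}
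of a finite set $X\subset\C^*\times\C^*$ are the sets $X\cap\pi^{-1}(t)$. We put
\[
\rho(X)=\sum_{t\in\C^*}\min\bigl\{2,\ |X\cap\pi^{-1}(t)|\bigr\}.
\]
This count satisfies a form of Kneser's theorem.

\begin{lemma}\label{lem:rho}
Let $X,Y\subset\C^*\times\C^*$ be finite sets such that some fibre of $XY$ has
exactly one element. Then there is a finite subgroup $H$, on which $\pi$ is
injective, such that
\[
\rho(XYH)=\rho(XY)\ \ge\ \rho(XH)+\rho(YH)-|H| .
\]
\end{lemma}

\begin{proof}
Choose finitely generated groups $G_1,G_2\subset\C^*$ with
$X,Y\subset G_1\times G_2$. Their torsion subgroups are cyclic. So we may
identify $G_1$ with $\ZZ/n\times\ZZ^s$, and we may choose an embedding
$\iota\colon G_2\to\C^*/\R^*$. Let $K=\R(t_0^n)\subset L=\C(t_0,\dots,t_s)$,
where the $t_i$ are indeterminates. The ring
\[
R=\C(t_0)[t_1^{\pm1},\dots,t_s^{\pm1}]
=\bigoplus_{e\in G_1}\C(t_0^n)\,t_0^{e_0}\cdots t_s^{e_s}
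\]
is graded by $G_1$, and each piece has dimension two over $K$. To an element
$\sigma=(e,\varepsilon)$ of $G_1\times G_2$ we attach the line
\[
\ell(\sigma)=K\,\iota(\varepsilon)\,t_0^{e_0}\cdots t_s^{e_s}\subset R_e .
\]
Distinct elements give distinct lines, and
$\ell(\sigma_1\sigma_2)=\ell(\sigma_1)\ell(\sigma_2)$. For a finite set $\Sigma$,
the span $\langle\Sigma\rangle$ of the lines $\ell(\sigma)$, $\sigma\in\Sigma$,
therefore has dimension $\rho(\Sigma)$.

Let $\HH$ be the stabilizer of
$V=\langle XY\rangle=\langle X\rangle\langle Y\rangle$, and let $\{\sigma\}$ be a
fibre of $XY$. From $\HH\,\ell(\sigma)\subset V$ we see that $\HH\subset R$, and
$\HH$ is graded because $V$ is. Multiplication by a nonzero $\lambda\in\HH_e$ is
a bijection of $V$ that permutes the graded pieces. It maps the piece
$\ell(\sigma)$ onto another one-dimensional piece $\ell(\sigma_1)$, which depends
only on $e$. Hence $\HH_e=\ell(\sigma_1\sigma^{-1})$. It follows that
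$\HH=\langle H\rangle$ for the subgroup $H=\{\chi:\ell(\chi)\subset\HH\}$, that
$\pi$ is injective on $H$, and that $|H|=\dim_K\HH$. Now
$\langle XYH\rangle=\HH V=V$, and Theorem \ref{thm:HLX} applied to
$\langle XH\rangle$ and $\langle YH\rangle$ gives the inequality.
\end{proof}

\begin{proposition}\label{P:small}
Let $\A,\A'$ be a triangular counterexample with $|BC|\le k$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item There is a divisor $h\ge g$ of $k$ such that $\alpha,\beta,\gamma\ge h$.
\item If $k\le4g+3$, then $k=4g$ and $\A$ is projectively equivalent to $\M_g$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:prod} we have $|BC|=k$. Put $\tilde\xi=(\xi,\xi')$ and
$\tilde A=\{\tilde\xi:\xi\in A\}$, define $\tilde B$ and $\tilde C$ in the same
way, and let $\Sigma=\tilde B\tilde C$. This set has $k$ non-empty fibres. As
$\xi\eta\zeta=1$ implies $\xi'\eta'\zeta'=1$, its fibre over $\xi^{-1}$ is
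$\{\tilde\xi^{-1}\}$ for every $\xi\in A$. So the number $s$ of fibres with at
least two elements is at most $\alpha$. Moreover $s>0$, since
$|\Sigma|\ge|B'C'|>k$.

Let $H$ be the group given by Lemma \ref{lem:rho} for $\tilde B$ and $\tilde C$,
and let $h=|H|$, so that $\pi(H)=\mu_h$. Since $\rho(\Sigma H)=\rho(\Sigma)$,
the sets $\Sigma H$ and $\Sigma$ have the same projection and the same
one-element fibres. Hence $BC\mu_h=BC$, and $h$ divides both $k$ and $s$. In
particular $\alpha\ge s\ge h$. By \eqref{eq:num},
\begin{equation}\label{eq:chain}
k+\alpha\ \ge\ k+s=\rho(\Sigma)\ \ge\ \rho(\tilde BH)+\rho(\tilde CH)-h
\ \ge\ b+c-h=k+\alpha+g-h ,
\end{equation}
and so $h\ge g$.

We claim that $\pi$ is injective on $\tilde BH$. Let
$\sigma_1,\sigma_2\in\tilde BH$ have the same projection. After multiplying both
by an element of $H$ we may assume that $\sigma_1=\tilde\eta\in\tilde B$. Choose
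$\xi\in A$ and $\zeta\in C$ with $\xi\eta\zeta=1$. Then $\sigma_1\tilde\zeta$
and $\sigma_2\tilde\zeta$ lie in the one-element fibre of $\Sigma H$ over
$\xi^{-1}$, so $\sigma_1=\sigma_2$.

For $\zeta\in C$ we have $B\mu_h\zeta\subset BC$. Thus $|\tilde BH|=|B\mu_h|$ is
a multiple of $h$ which is at most $k$. Suppose that it equals $k$. Then for all
$\xi\in A$ and $\zeta\in C$ there is $\sigma\in\tilde BH$ with
$\pi(\sigma)\zeta=\xi^{-1}$, and necessarily $\sigma\tilde\zeta=\tilde\xi^{-1}$.
Hence $(\tilde A\tilde C)^{-1}\subset\tilde BH$ and $|A'C'|\le k$, against
\eqref{eq:prod}. Therefore $b\le k-h$, that is $\beta\ge h$. In the same way
$\gamma\ge h$.

(ii) By (i) and \eqref{eq:num}, the number $k$ is a multiple of $h$ larger than
$3h$. So $4h\le k\le4g+3$, which forces $h=g$ and $k=ng$ with $n\in\{4,5\}$. Now
equality holds throughout \eqref{eq:chain}. This gives $\tilde BH=\tilde B$,
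$\tilde CH=\tilde C$ and $s=\alpha$. The last equality says that
$\tilde A^{-1}$ is the union of the one-element fibres of $\Sigma H$, so also
$\tilde AH=\tilde A$.

Let $A_0,B_0,C_0$ and $A_0',B_0',C_0'$ be the images of the six sets under
$t\mapsto t^g$. The sets $A,B,C$ are unions of cosets of $\mu_g$, and the rule
$t^g\mapsto(t')^g$ gives well defined surjections $A_0\to A_0'$, $B_0\to B_0'$,
$C_0\to C_0'$. They send triples with product $1$ to triples with product $1$,
because every such triple in $A_0\times B_0\times C_0$ lifts to one in
$A\times B\times C$.

The sizes of $A_0,B_0,C_0$ are at most $n-1$ and have sum $2n+1$. So they are
$3,3,3$ if $n=4$, and $4,4,3$ in some order if $n=5$. We have $|B_0C_0|=n$, and
\eqref{eq:kneser} shows that the stabilizer of $B_0C_0$ cannot have order $1$,
nor order $2$ when $n=4$. Hence $B_0C_0$ is a coset of $\mu_n$, and after
rescaling we have $A_0,B_0,C_0\subset\mu_n$.

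The set $\mu_n\setminus A_0$ has $\alpha_0=\alpha/g$ elements. For each such
element $\xi$, the number of pairs in $B_0\times C_0$ with product $\xi^{-1}$
equals $|B_0|+|C_0|-n=\alpha_0+1$ plus the number of such pairs in
$(\mu_n\setminus B_0)\times(\mu_n\setminus C_0)$. The sum of these numbers over
all $\xi$ is $|Z|/g^2$, which exceeds $\alpha_0(\alpha_0+1)$ by
Lemma \ref{lem:Z}. So the complements of $A_0,B_0,C_0$ in $\mu_n$ contain a
triple with product $1$. After a further rescaling it is $(1,1,1)$. If $n=4$,
this says that $\A=\M_g$.

Suppose that $n=5$. After permuting the pencils, there is a generator
$\varepsilon$ of $\mu_5$ with $A_0=B_0=\mu_5\setminus\{1\}$ and
$C_0=\{\varepsilon,\varepsilon^2,\varepsilon^3\}$. Let $\eta_i\in B_0'$ and
$\zeta_j\in C_0'$ be the images of $\varepsilon^i$ and $\varepsilon^j$. For
$i+j\ne5$, the product $\eta_i\zeta_j$ depends only on $i+j$ modulo $5$. Thus
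\[
\eta_2\zeta_1=\eta_1\zeta_2,\qquad
\eta_3\zeta_1=\eta_2\zeta_2=\eta_1\zeta_3,\qquad
\eta_4\zeta_2=\eta_3\zeta_3,\qquad
\eta_1\zeta_1=\eta_4\zeta_3 .
\]
The first three relations show that $(\eta_i)$ and $(\zeta_j)$ are geometric
progressions with the same ratio, and the last one shows that this ratio lies
in $\mu_5$. Hence $|B_0'C_0'|\le5$ and $|B'C'|\le5g=k$, against \eqref{eq:prod}.
\end{proof}

\section{The relation near a vertex}
\label{sec:local}

In the chart $z=1$, the last term of \eqref{eq:rel} vanishes at the origin to
order at least $c=\alpha+\beta+g$. This section studies that condition by
itself.

Let $\mm$ be the maximal ideal of $\C[[x,y]]$. We call a nonzero polynomial in
$\C[x,y]$ \emph{mixed} if it has no non-constant factor in $\C[x]$ or in
$\C[y]$. Throughout the section, $u$ and $v$ are coprime mixed polynomials of
degrees $\alpha$ and $\beta$, and $g\ge2$ is an integer. We assume that
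\begin{equation}\label{eq:contact}
F(y)\,u\equiv G(x)\,v\pmod{\mm^c},\qquad c=\alpha+\beta+g,
\end{equation}
for some units $F\in\C[[y]]$ and $G\in\C[[x]]$. The situation is symmetric under
the exchange of $(x,u,\alpha,F)$ with $(y,v,\beta,G)$.

Let $P$ be the sum of the terms of degree less than $c$ on either side of
\eqref{eq:contact}. Then $\deg_xP\le\alpha$ and $\deg_yP\le\beta$. Write
\[
u=\sum_iu_i(y)x^i,\qquad v=\sum_jv_j(x)y^j,\qquad
P=\sum_iP_i(y)x^i=\sum_jQ_j(x)y^j .
\]
We have $\deg u_i\le\alpha-i$, $\deg v_j\le\beta-j$ and
\begin{equation}\label{eq:rows}
P_i\equiv Fu_i\pmod{y^{c-i}},\qquad Q_j\equiv Gv_j\pmod{x^{c-j}} .
\end{equation}
Hence $u_i\ne0$ if and only if $P_i\ne0$, and we let $I$ be the set of these
indices $i$. Likewise $J=\{j:v_j\ne0\}=\{j:Q_j\ne0\}$. Both sets contain $0$,
because $u$ and $v$ are mixed.

The fractions $P_i/u_i$ approximate $F$, and we compare them as in the usual
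proof of the uniqueness of Pad\'e approximants. For $i<i'$ put
$\Delta_{i,i'}=P_iu_{i'}-P_{i'}u_i$. Then
\begin{equation}\label{eq:Delta}
y^{c-i'}\mid\Delta_{i,i'},\qquad \deg\Delta_{i,i'}\le\alpha+\beta-i ,
\end{equation}
so $\Delta_{i,i'}=0$ whenever $i'-i<g$. We cut $I$ into \emph{clusters} at each
place where two consecutive elements differ by at least $g$, and we do the same
for $J$. The fraction $P_i/u_i$ then depends only on the cluster of $i$, and
$Q_j/v_j$ depends only on the cluster of $j$.

\begin{lemma}\label{lem:degP}
If $\deg P<\alpha+g$, then $P/v\in\C(x)$.
\end{lemma}

\begin{proof}
For $j<j'$, the polynomial $Q_jv_{j'}-Q_{j'}v_j$ is divisible by $x^{c-j'}$ and
has degree less than $c-j-j'$. So it is zero.
\end{proof}

\begin{proposition}\label{P:const}
Suppose that $P/u\in\C(y)$, and that $\alpha<g$ or $\beta<2g$. Then $u$ is
constant. In particular, $u$ is constant whenever $\alpha<g$.
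\end{proposition}

\begin{proof}
As $u$ is mixed, $P=R(y)u$ with $R\in\C[y]$. It suffices to prove that $u$
divides $v$. If $\deg R<g$, then $Ru\in\C(x)v$ by Lemma \ref{lem:degP}, and
$u\mid v$ since $u$ is mixed.

If $\deg R\ge g$, then $\deg_yu\le\min\{\alpha,\beta-g\}<g$. Let $j$ be the last
element of a cluster of $J$. Write $P=P^-+P^+$, where $\deg_yP^-\le j$ and
$y^{j+g}\mid P^+$. From $\partial_x(P/u)=0$ we get
\[
u\,\partial_xP^--P^-\partial_xu=-\bigl(u\,\partial_xP^+-P^+\partial_xu\bigr).
\]
The left side has degree less than $j+g$ in $y$, and the right side is divisible
by $y^{j+g}$. So both sides vanish. Thus $P^-/u\in\C(y)$, and $u$ divides $P^-$.
Taking differences, we see that $u$ divides $\sum_{j\in N}Q_jy^j$ for every
cluster $N$ of $J$. This sum is the product of $\sum_{j\in N}v_jy^j$ and a
nonzero element of $\C(x)$. Hence $u$ divides $\sum_{j\in N}v_jy^j$ for every
$N$, and so it divides $v$.

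If $\alpha<g$, then $I$ is a single cluster, and the condition $P/u\in\C(y)$
holds automatically.
\end{proof}

\begin{proposition}\label{P:trinomial}
Suppose that $\alpha,\beta\in\{g,g+1\}$. Then $\alpha=\beta$, and each of $u,v$
is a linear combination of $1,x^\alpha,y^\alpha$ with three nonzero coefficients.
\end{proposition}

\begin{proof}
Since $g+1<2g$, Proposition \ref{P:const} and symmetry give $P/u\notin\C(y)$ and
$P/v\notin\C(x)$. So each of $I$ and $J$ has two clusters, a lower and an upper
one, and is one of the sets
\[
\{0,g\},\qquad\{0,g+1\},\qquad\{0,1,g+1\},\qquad\{0,g,g+1\}.
\]
We split $P$ into four \emph{blocks} $P^{st}$, where $s$ is the cluster of the
exponent of $x$ and $t$ is the cluster of the exponent of $y$, with $0$ for
lower and $1$ for upper.

For $i$ in the upper cluster we have $\deg u_i\le1$, so $\ord P_i\le1$ by
\eqref{eq:rows}. Thus $P^{10}\ne0$, and by symmetry $P^{01}\ne0$. If $P^{11}=0$,
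then $\deg P\le\alpha+1$, because $\beta\le\alpha+1$, and $\beta\le\alpha$ when
$1\in I$. This contradicts Lemma \ref{lem:degP}. Hence
\begin{equation}\label{eq:blocks}
P^{10}\ne0,\qquad P^{01}\ne0,\qquad P^{11}\ne0 .
\end{equation}

\smallskip
\emph{Step 1. If $i,i+1\in I$, then $\lambda=P_i/P_{i+1}=u_i/u_{i+1}$ is
constant, and likewise for $J$.}

Here $\alpha=g+1\in I$. We first check that $\lambda$ is a polynomial of degree
at most one. This is clear for $i=g$, as $u_{g+1}$ is constant. For $i=0$ we
have $\Delta_{0,\alpha}=\lambda\Delta_{1,\alpha}$, and $\Delta_{1,\alpha}\ne0$
since $P/u\notin\C(y)$. By \eqref{eq:Delta}, both polynomials are divisible by
$y^{\alpha+\beta-1}$, and their degrees are at most $\alpha+\beta$ and
$\alpha+\beta-1$ respectively. This proves the assertion.

Suppose that $\deg\lambda=1$. Then the exponents of both $P_{i+1}$ and
$yP_{i+1}$ lie in $J$. So $J$ has a cluster $\{j,j+1\}$, and $P_{i+1}$ is a
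scalar multiple of $y^j$. Consequently, only one nonzero block involves the
cluster $\{i,i+1\}$, namely the block of $x^{i+1}y^j$. This monomial occurs in
$P$ and $x^{i+1}y^{j+1}$ does not, so $Q_j/Q_{j+1}$ is not constant. By the same
argument with $x$ and $y$ exchanged, that block is also the only nonzero one
which involves $\{j,j+1\}$. So at most two blocks are nonzero, against
\eqref{eq:blocks}.

\smallskip
\emph{Step 2. A congruence in one variable.}

By Step 1 we can write
\begin{align*}
u&=f_0(x)\varphi_0(y)+f_1(x)\varphi_1(y), &
P&=f_0(x)\Phi_0(y)+f_1(x)\Phi_1(y),\\
v&=e_0(y)\psi_0(x)+e_1(y)\psi_1(x), &
\Phi_0,\Phi_1&\in\C e_0+\C e_1 .
\end{align*}
Here the exponents that occur in $f_0$ and $f_1$ are exactly the elements of the
lower and of the upper cluster of $I$, and $e_0,e_1$ are related to $J$ in the
same way. By \eqref{eq:blocks} we can scale $e_0$ and $e_1$ so that
$\Phi_1=e_0+e_1$. Put $n=c-\ord f_1$, so that $n\ge\beta+g>\alpha$. By
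\eqref{eq:rows} we have $\Phi_s\equiv F\varphi_s\pmod{y^n}$ for $s=0,1$.

The polynomials $\varphi_0,\varphi_1$ are linearly independent, because $u$ is
mixed and not constant. Their degrees are less than $n$, so $\Phi_0,\Phi_1$ are
independent as well. Hence $e_0\equiv F\varphi\pmod{y^n}$ for some
$\varphi\in\C\varphi_0+\C\varphi_1$. With $\omega=e_1/e_0\in y^g\C[[y]]$, this
gives
\begin{equation}\label{eq:geom}
\varphi\equiv\varphi_1\,(1-\omega+\omega^2-\cdots)\pmod{y^n},
\qquad\deg\varphi\le\alpha\le g+1 .
\end{equation}

\smallskip
\emph{Step 3. If $\varphi_1$ is constant, then $J=\{0,\beta\}$, $\beta\le\alpha$
and $\varphi_0\in\C+\C y^\beta$.}

Suppose that $J$ has three elements. Then $\beta=g+1$ and $n\ge2g+1$. The series
in \eqref{eq:geom} contains the monomial $y^{g+2}$ if $J=\{0,1,g+1\}$, and it
contains $y^{2g}$ if $J=\{0,g,g+1\}$. Both exponents lie strictly between $g+1$
and $n$, which is impossible. So $J=\{0,j\}$ and $\omega=\lambda y^j$ with
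$\lambda\in\C^*$. As $2j>g+1$, the congruence forces
$2j\ge n\ge\beta+g\ge2\beta-1$. Thus $j=\beta$ and
$\varphi=\varphi_1(1-\lambda y^\beta)$, which proves the claim.

\smallskip
\emph{Step 4. Conclusion.}

We have $\deg\varphi_1\le\alpha-\deg f_1$ and $\deg\psi_1\le\beta-\deg e_1$.
Suppose that neither $\varphi_1$ nor $\psi_1$ is constant. Then both have degree
one, $I=J=\{0,g\}$, $\alpha=\beta=g+1$ and $n=2g+2$. In degrees $2g$ and $2g+1$
the series in \eqref{eq:geom} equals $\varphi_1\omega^2\ne0$, which is again
impossible.

By symmetry we may therefore assume that $\varphi_1$ is constant. Step 3 gives
$\deg e_1=\beta$, so $\psi_1$ is constant too, and Step 3 also applies with $x$
and $y$ exchanged. Hence $\alpha=\beta$, $I=J=\{0,\alpha\}$, and $u,v$ are
combinations of $1,x^\alpha,y^\alpha$. The coefficients of $x^\alpha$ and
$y^\alpha$ are nonzero because $u$ and $v$ are mixed. If one of the constant
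terms were zero, then \eqref{eq:contact} would give $F(0)u=G(0)v$, whereas $u$
and $v$ are coprime.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\subsection{Triangular counterexamples}
We return to the notation of Section \ref{sec:first} and put $z=1$ in
\eqref{eq:rel}. The polynomials $F_A\in\C[y]$ and $F_B\in\C[x]$ do not vanish at
the origin, and
\[
F_Au\equiv-F_Bv\pmod{\mm^c}.
\]
The degrees of $u$ and $v$ are less than $c$. So if $x$ or $y$ divided one of
them, it would divide both, and this is excluded since they are coprime. Hence
their factors in $\C[x]$ and in $\C[y]$ are units at the origin. We remove these
factors and obtain mixed polynomials $u^\circ,v^\circ$ of degrees
$\alpha^\circ\le\alpha$ and $\beta^\circ\le\beta$. They satisfy
\eqref{eq:contact} for suitable $F$ and $G$, with $\alpha,\beta,g$ replaced by
$\alpha^\circ,\beta^\circ$ and
\[
g^\circ=c-\alpha^\circ-\beta^\circ\ \ge\ g .
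\]

\begin{lemma}\label{lem:bridge}
If $\alpha^\circ<g^\circ$, then $|BC|\le k$. If $\beta^\circ<g^\circ$, then
$|AC|\le k$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first statement. By
Proposition \ref{P:const}, $u^\circ$ is constant, so the form $u$ is a product of
linear forms in $y,z$ and of linear forms in $x,z$. A linear form in $x,z$ that
vanishes at a point of $Z$ divides $F_B$, and hence it does not divide $u$. As
$u$ vanishes on $Z$, the set $Z$ lies on at most $\alpha$ lines $y=\xi z$. This
means that $|(BC)^{-1}\setminus A|\le\alpha$, and so $|BC|\le a+\alpha=k$.
\end{proof}

\begin{proposition}\label{P:bound}
Every triangular counterexample satisfies $\alpha,\beta,\gamma\ge g$.
\end{proposition}

\begin{proof}
If $\alpha<g$, then $\alpha^\circ<g^\circ$, so $|BC|\le k$ by
Lemma \ref{lem:bridge}. But then $\alpha\ge g$ by Proposition \ref{P:small}(i).
The bounds for $\beta$ and $\gamma$ follow by permuting the pencils.
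\end{proof}

\begin{proposition}\label{P:extremal}
If a triangular counterexample satisfies $k\le4g+3$, then $k=4g$ and $\A$ is
projectively equivalent to $\M_g$.
\end{proposition}

\begin{proof}
We may assume that $g\le\alpha\le\beta\le\gamma$. Since
$\alpha+\beta+\gamma\le3g+3$, we have $\beta\le g+1$ and $c\le3g+2$. If
$\alpha^\circ<g^\circ$ or $\beta^\circ<g^\circ$, the result follows from
Lemma \ref{lem:bridge} and Proposition \ref{P:small}(ii). We assume that
$\alpha^\circ,\beta^\circ\ge g^\circ$ and derive a contradiction.

Under this assumption $3g^\circ\le c\le3g+2$. So $g^\circ=g$, and $u,v$ are
themselves mixed of degrees $\alpha,\beta$. By Proposition \ref{P:trinomial} we
have $\alpha=\beta=h$ with $h\in\{g,g+1\}$, and up to constant factors
\[
u=1-s_1x^h-s_2y^h,\qquad v=1-t_1x^h-t_2y^h,\qquad s_1s_2t_1t_2\ne0 .
\]
Let $F(y)$ and $G(x)$ be the scalar multiples of $F_A$ and $F_B$ with constant
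term $1$. Restricting \eqref{eq:rel} to the line $x=\zeta y$ gives
\begin{equation}\label{eq:line}
\frac{u(\zeta y,y)}{v(\zeta y,y)}=\frac{G(\zeta y)}{F(y)}\qquad(\zeta\in C).
\end{equation}
Let $C_0=\{\zeta^h:\zeta\in C\}$. We take logarithms in \eqref{eq:line} and
compare the coefficients of $y^{nh}$. For each $n\ge1$ this gives constants
$\lambda_n,\lambda_n'$ such that
\begin{equation}\label{eq:log}
(s_1T+s_2)^n-(t_1T+t_2)^n=\lambda_nT^n+\lambda_n'\qquad\text{for all }T\in C_0 .
\end{equation}

As $c=2h+g$, the set $C_0$ has at least three elements. So for $n=2$ the
equation \eqref{eq:log} holds identically in $T$, and $s_1s_2=t_1t_2$. After
rescaling $x$ and $y$ we have $s_1=t_2=1$ and $s_2=t_1=q$. Here $q\ne0$, and
$q\ne1$ since $u$ and $v$ are coprime. For $n=3$, the terms in $T^2$ and $T$ of
\eqref{eq:log} are $3q(1-q)(T^2-T)$. Hence $C_0$ has exactly three elements, and
their elementary symmetric functions $\sigma_1,\sigma_2,\sigma_3$ satisfy
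\begin{equation}\label{eq:sigma}
\sigma_1=\sigma_2\ne0 .
\end{equation}

Since $c\ge3h-1$, the set $C$ contains a full coset of $\mu_h$. The left side of
\eqref{eq:line} is the same for all $\zeta$ in this coset, so $G$ is a polynomial
in $x^h$. Thus $h$ divides $b=k-h$. If $h=g+1$, then $\gamma=h$ and $k=4h-1$,
which is impossible. Therefore $h=g$, the set $C$ consists of three full cosets
of $\mu_g$, and $b\in\{3g,4g\}$.

We claim that $1\in C_0$. Suppose first that $q\ne-1$. For $n=4$, the terms in
$T^3$, $T^2$ and $T$ of \eqref{eq:log} are $4q(1-q^2)(T^3-T)$. So there is a
polynomial
\[
(T^3-\sigma_1T^2+\sigma_2T-\sigma_3)(\lambda T+\lambda')
\]
in which $T^3,T^2,T$ have the coefficients $1,0,-1$. By \eqref{eq:sigma}, the
middle condition gives $\lambda'=\lambda$. The other two then read
$\lambda(1-\sigma_1)=1$ and $\lambda(\sigma_2-\sigma_3)=-1$. Hence $\sigma_3=1$,
so $1-\sigma_1+\sigma_2-\sigma_3=0$ and $1\in C_0$.

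Suppose next that $q=-1$ and $1\notin C_0$. The left side of \eqref{eq:line}
tends to $-1$ as $y\to\infty$, so $\zeta^b$ is the same for all $\zeta\in C$. If
$b=3g$, then $C_0$ is a coset of $\mu_3$ and $\sigma_1=0$, against
\eqref{eq:sigma}. If $b=4g$, then $C_0=\{p,\sqrt{-1}\,p,-\sqrt{-1}\,p\}$ for some
$p\in\C^*$. Here $\sigma_1=p$ and $\sigma_2=p^2$, so $p=1$ by \eqref{eq:sigma},
a contradiction. This proves the claim.

For the $g$ elements $\zeta\in C$ with $\zeta^g=1$, equation \eqref{eq:line}
reads $G(\zeta y)=F(y)$. So the corresponding lines contain no point of $Z$. Each
of the other $2g$ lines $x=\zeta y$ contains at most $g$ zeros of $u$. Hence
$|Z|\le2g^2=\alpha(\alpha+g)$, which contradicts Lemma \ref{lem:Z}.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
In a triangular counterexample we have $m=\max\{a,b,c\}+2$, and hence
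\[
9r+3-4d=k-4g,\qquad 3r-m+2-d=\min\{\alpha,\beta,\gamma\}-g .
\]
Both numbers are non-negative by Proposition \ref{P:bound} and \eqref{eq:num}.

Now let $\A,\A'$ be any cubic counterexample. By Lemmas \ref{lem:core} and
\ref{lem:triangle}, deleting $j\ge0$ lines and then adding $s\ge0$ lines turns it
into a triangular counterexample with $d_1=d-j+s$, $r_1=r-j$ and $m_1\ge m-j$.
Therefore
\begin{align*}
9r+3-4d&=(9r_1+3-4d_1)+5j+4s\ \ge\ 5j+4s,\\
3r-m+2-d&\ge(3r_1-m_1+2-d_1)+j+s\ \ge\ 0 .
\end{align*}
Together with $d\ge2r+3$, this proves Theorem \ref{thmA}.

If $9r\le4d$, then $5j+4s\le3$, so $j=s=0$. The counterexample is then
triangular with $k\le4g+3$, and Proposition \ref{P:extremal} gives
Theorem \ref{thmB} with $h=g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
A counterexample has $r\le\lfloor(d-3)/2\rfloor$. This number is at most $4d/9$
if $d$ is odd and $d\le27$, or if $d$ is even and $d\le36$. In these degrees
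Theorem \ref{thmB} leaves only the lattices of $\M_2$ and $\M_3$, with $d=21$ and
$d=30$.

By \cite[Theorem 1.3]{AAS}, every $d\ge21$ outside the list \eqref{eq:open} is
the degree of a counterexample obtained from a pair \eqref{eq:AAS} by deleting
or by adding $j\le h-2$ lines. Deletion gives cubic pairs. In the case of
addition, we take general lines through the centre of one of the three pencils,
in place of the general lines used in \cite{AAS}. The new arrangements are cubic
and have isomorphic lattices. By \eqref{eq:mono} and \cite[Theorem 1.2]{AAS},
their minimal degrees are at most $2hn+1+j$ and at least $2hn+h+1$ respectively.
For $j\le h-2$ this implies \eqref{eq:C2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
(i) By \eqref{eq:nu} we have
\[
\nu(\A)-\nu(\A')\ \le\ \frac{(d-1)^2}4-r(d-1-r)=\frac{(d-1-2r)^2}4,
\]
and $0<d-1-2r\le(d-3)/9$ by Theorem \ref{thmA}. Equality holds in both bounds
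for the pairs \eqref{eq:AAS} with $n=2$ and $h$ even, since they have
$r(\A')>(d-1)/2$.

(ii) By Lemma \ref{lem:core} we may assume that the counterexample is primitive:
the reduction removes $j$ dual points and lowers the bound by $9j/4$. Let
$\B\subset\A$ be such that $\B$ or $\B'$ is cubic. If $|\B|\le2r+2$, the bound
follows from $r\ge5$. So let $|\B|\ge2r+3$. By \eqref{eq:rL}, a line of
$\A'\setminus\B'$ meets the lines of $\B'$ in at most $r+1$ points. The sum in
Lemma \ref{lem:tangent} for this line and for $\B'$ is thus at least
$|\B|-r-1>r$. Hence $D(\B')_r=D(\A')_r\subset SE$, and $r(\B)\le r<r(\B')$. So
$\B,\B'$ is a cubic counterexample, and $4|\B|\le9r+3$ by Theorem \ref{thmA}.
\end{proof}

\begin{remark}\label{rk:four}
For $d=33,35,44,52$ and the largest admissible $r$, the number $9r+3-4d$ equals
$6,7,7,11$ respectively. Proposition \ref{P:extremal} covers only the values up
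to $3$. Beyond this range, two of the degrees $\alpha,\beta,\gamma$ can exceed
$g+1$, and Proposition \ref{P:trinomial} no longer applies.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAS}
C.~Anghel, C.~Anghel and R.~Stan,
\emph{Counterexamples to the generalized Terao conjecture for 21 lines},
arXiv:2612.11666.

\bibitem{AS16}
C.~Anghel and R.~Stan,
\emph{The generic splitting type of the logarithmic bundle of an arrangement of
at most sixteen lines is combinatorial}, arXiv:2610.31556.

\bibitem{AS18}
C.~Anghel and R.~Stan,
\emph{Generic splitting types and Terao's conjecture for seventeen and eighteen
lines}, arXiv:2611.21506.

\bibitem{AS20}
C.~Anghel and R.~Stan,
\emph{The generic splitting type and Terao's conjecture for arrangements of at
most twenty lines}, arXiv:2612.47159.

\bibitem{CHMN}
D.~Cook II, B.~Harbourne, J.~Migliore and U.~Nagel,
\emph{Line arrangements and configurations of points with an unexpected
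geometric property}, Compos. Math. \textbf{154} (2018), 2150--2194.

\bibitem{DP}
A.~Dimca and P.~Pokora,
\emph{On a generalized Terao Conjecture for line arrangements},
arXiv:2609.33584.

\bibitem{HLX}
X.-D.~Hou, K.~H.~Leung and Q.~Xiang,
\emph{A generalization of an addition theorem of Kneser},
J. Number Theory \textbf{97} (2002), 1--9.

\bibitem{MV}
S.~Marchesi and J.~Vall\`es,
\emph{Triangular arrangements on the projective plane},
\'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023).

\bibitem{TV}
T.~Tao and V.~Vu,
\emph{Additive Combinatorics}, Cambridge Stud. Adv. Math. \textbf{105},
Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
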